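\documentclass[journal,10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Ps}{{\sf P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Tv}{\mathbf{T}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}

\begin{document}

\title{A Repetition Scheme for the Gaussian Channel\\ with Noisy Feedback and Peak Energy Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiang and Kim proved two lower bounds on the error exponent for sending one of $M$ messages over a Gaussian channel with noisy feedback under a peak energy constraint. One bound comes from a two-stage scheme with signal protection regions, and the other from a linear scheme. This paper derives both from one elementary scheme. The encoder repeats a simplex codeword, each time subtracting a fraction of the noise it has just observed, and the decoder adds up what it receives. The analysis consists of the triangle inequality and two Gaussian tail bounds. The resulting exponent is at least as large as both earlier bounds. A one-line change in the encoder also gives a short proof, with an explicit gain, of the result of Burnashev and Yamamoto that feedback helps at every finite noise level.
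\end{abstract}

\section{Introduction and Main Results}

A message $W$, uniform on $[1:M]:=\{1,\ldots,M\}$ with $M\ge2$ fixed, is to be sent over the additive white Gaussian noise channel
\[
Y_i=X_i+Z_i .
\]
After time $i$, the sender observes
\[
\tilde Y_i=Y_i+\tilde Z_i .
\]
The noises $Z_i\sim\N(0,1)$ and $\tilde Z_i\sim\N(0,\alpha)$, $i\ge1$, are mutually independent and independent of $W$. An $(M,n)$ code consists of encoding functions $x_i(w,\tilde y^{i-1})$, $i\in[1:n]$, and a decoding function $\hat w(y^n)$. It must obey the \emph{peak energy constraint}
\begin{equation}
\sum_{i=1}^n x_i^2(w,\tilde Y^{i-1})\le nP\quad\text{almost surely, for every } w. \label{peak}
\end{equation}
Write $P_e^{(n)}=\Ps\{\hat w(Y^n)\ne W\}$, and let $P_e^*(M,n)$ be its infimum over all such codes. The quantity of interest is
\[
E_M(\alpha):=\limsup_{n\to\infty}-\frac1n\ln P_e^*(M,n).
\]
Throughout the paper,
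\[
\gamma:=\frac{M-2}{M}\in[0,1).
\]

The two extreme cases are classical. Without feedback ($\alpha=\infty$) the simplex code is optimal, and Shannon~\cite{Shannon} found
\begin{equation}
E_M(\infty)=\frac{MP}{4(M-1)}=\frac{P}{2(1+\gamma)}. \label{nofb}
\end{equation}
With noise-free feedback, the doubly exponential error decay of Schalkwijk and Kailath~\cite{SK} does not survive the constraint \eqref{peak}, as Wyner~\cite{Wyner} observed. Shepp, Wolf, Wyner, and Ziv~\cite{SWWZ} for $M=2$, and Pinsker~\cite{Pinsker} for all $M$, showed that
\begin{equation}
E_M(0)=\frac P2. \label{perfect}
\end{equation}
For every $\alpha$, the exponent $E_M(\alpha)$ lies between these two values. Xiang and Kim~\cite{XK} proved the following two bounds.

\begin{theorem}[Xiang and Kim]\label{thm:1}
For $0\le s\le1$, let $\alpha^*(s)=3s^2/(4(s^2-2s+4))$. Then
\[
E_M(\alpha^*(s))\ge\frac P2\biggl(1-\frac{3(M-2)}{M(s^2-2s+4)+3(M-2)}\biggr).
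\]
\end{theorem}

\begin{theorem}[Xiang and Kim]\label{thm:2}
For $\alpha\ge0$ and $L=\lfloor M/2\rfloor$,
\[
E_M(\alpha)\ge\frac P2\,\frac1{1+\alpha+4L^2\alpha+4L\sqrt{\alpha(1+\alpha)}}
\ge\frac P2\,\frac1{(M\sqrt\alpha+\sqrt{1+\alpha})^2}.
\]
\end{theorem}

In view of \eqref{nofb} and \eqref{perfect}, the first bound shows that feedback helps when $M\ge3$ and $\alpha<1/4$, and the second shows that $E_M(\alpha)\to E_M(0)$ as $\alpha\to0$.

The proof of Theorem~\ref{thm:1} in~\cite{XK} adapts a two-stage scheme of Burnashev and Yamamoto~\cite{BY08}. Each terminal selects the two most likely messages, and protection regions limit the chance that the selections disagree. The proof of Theorem~\ref{thm:2} uses a separate scheme that extends Pinsker's. Later work refined the two-stage approach. Burnashev and Yamamoto~\cite{BY12}, \cite{BY14} used lists of three or four messages with maximum likelihood decoding, and Palacio-Baus and Devroye~\cite{PD} treated active feedback.

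Are lists and protection regions needed at all? Can a single scheme outperform both schemes of~\cite{XK}, as is asked at the end of that paper? The next result answers both questions, and Theorems~\ref{thm:1} and~\ref{thm:2} follow from it by substituting two values of $b$.

\begin{theorem}\label{thm:3}
For all $\alpha\ge0$ and $b\ge0$,
\[
E_M(\alpha)\ge\frac{P}{2F(\alpha,b)^2},
\quad\text{where}\quad
F(\alpha,b)=\sqrt{(1+\gamma)\bigl((1-b)^2+\alpha b^2\bigr)}+b\sqrt{1+\alpha}.
\]
\end{theorem}

The substitution that yields Theorem~\ref{thm:1} also gives a closed form.

\begin{corollary}\label{cor:1}
For $M\ge3$ and $0\le\alpha\le\gamma$,
\[
E_M(\alpha)\ge\frac P2\,\frac{1+\alpha}{(1+\sqrt{\gamma\alpha})^2}.
\]
The right-hand side exceeds $E_M(\infty)$ when $\alpha<\gamma$, and it tends to $E_M(0)$ as $\alpha\to0$.
\end{corollary}

Since $\gamma\ge1/3$ for $M\ge3$, this range contains the range $\alpha<1/4$ of~\cite{XK}. Burnashev and Yamamoto~\cite{BY12} proved that there is in fact no threshold, and obtained the gain factor $1+1/(56\alpha)+O(\alpha^{-2})$ over $E_M(\infty)$ as $\alpha\to\infty$. A small modification of our scheme recovers their conclusion.

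\begin{theorem}\label{thm:4}
For $M\ge3$ and $0\le\alpha<\infty$,
\[
E_M(\alpha)\ge E_M(\infty)\biggl(1-\frac{(M-2)^2}{4(M-1)^2(1+\alpha)}\biggr)^{-1}
\ge E_M(\infty)\biggl(1+\frac1{16(1+\alpha)}\biggr).
\]
\end{theorem}

Table~\ref{tab} lists the bounds for three messages.

\begin{table}[htbp]
\centering
\caption{Lower bounds on $E_3(\alpha)/P$, rounded. Without feedback the value is $0.375$.}
\label{tab}
\begin{tabular}{l|ccc}
 & $\alpha=0$ & $\alpha=\alpha^*(1/2)=3/52$ & $\alpha=\alpha^*(1)=1/4$\\ \hline
Theorem~\ref{thm:1} & 0.400 & 0.382 & 0.375\\
Theorem~\ref{thm:2} & 0.500 & 0.220 & 0.111\\
Corollary~\ref{cor:1} & 0.500 & 0.408 & 0.376\\
Theorem~\ref{thm:4} & 0.400 & 0.399 & 0.395
\end{tabular}
\end{table}

Section~II proves Theorem~\ref{thm:3} from first principles and deduces Theorems~\ref{thm:1} and~\ref{thm:2} and Corollary~\ref{cor:1}. Section~III, which is not needed for these results, proves Theorem~\ref{thm:4}. Section~IV contains closing comments.

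\section{Repetition Coding Scheme with Noise Cancellation}

\subsection{Background}

Suppose first that the feedback is noise-free. The encoder can repeat a codeword $k$ times and subtract from each copy the noise that hit the previous one. In the sum of the $k$ outputs, all noise terms but the last then cancel. The price is the energy spent on retransmitting noise. When the feedback is noisy, cancellation also injects feedback noise, so we subtract only a fraction $b$ of what is observed.

Several ingredients are borrowed. Retransmitting the last noise sample until the energy runs out is the idea of Pinsker's scheme~\cite{Pinsker} as presented in~\cite{XK}. From~\cite{XK} we also take the comparison with an untruncated input sequence and the use of a chi-square tail for its energy. Inputs of the form ``message term plus a linear function of past noise'' go back to Butman~\cite{Butman}. Chance and Love~\cite{CL} optimized them, with partial cancellation, for noisy feedback under an average power constraint. The choice that makes the present proof work is to send a simplex codeword in \emph{every} round, whereas the linear scheme of~\cite{XK} sends a scalar message point once.

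\subsection{Repetition Coding Scheme}

Let $\uv_1,\ldots,\uv_M\in\mathbb R^{M-1}$ be unit vectors forming a regular simplex. For $v\ne w$ we have $\langle\uv_v,\uv_w\rangle=-1/(M-1)$, and hence
\begin{equation}
\tfrac12\|\uv_v-\uv_w\|=\frac1{\sqrt{1+\gamma}}. \label{dist}
\end{equation}
Fix $b\ge0$ and an integer $k\ge2$, and let $n\ge k(M-1)$. We use $k$ rounds of $M-1$ transmissions each and send zeros afterwards. Boldface letters with index $j$ denote the vectors of round $j$. The amplitude $A>0$ is chosen in \eqref{choice} below.

\smallskip\noindent{\bf Encoding.}
After round $j$ the encoder knows
\[
\Vv_j:=\tilde\Yv_j-\Xv_j=\Zv_j+\tilde\Zv_j ,
\]
whatever it sent. Put $\Vv_0=\mathbf 0$. For message $w$, the intended input in round $j\in[1:k]$ is
\begin{equation}
\Xv_j'=\frac{A}{\sqrt k}\,\uv_w-b\,\Vv_{j-1}. \label{enc}
\end{equation}
The encoder sends $\Xv_j=\Xv_j'$ if $\sum_{i\le j}\|\Xv_i'\|^2\le nP$, and $\Xv_j=\mathbf 0$ otherwise. Thus \eqref{peak} always holds.

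\smallskip\noindent{\bf Decoding.}
The decoder computes $\Sv=k^{-1/2}\sum_{j=1}^k\Yv_j$ and outputs an index $v$ for which $A\uv_v$ is nearest to $\Sv$.

\smallskip\noindent{\bf Analysis of the probability of error.}
Condition on $W=w$. If all intended inputs are sent, then $\Sv=A\uv_w+\Tv$, where
\[
\Tv:=\frac1{\sqrt k}\biggl(\sum_{j=1}^{k-1}\bigl((1-b)\Zv_j-b\tilde\Zv_j\bigr)+\Zv_k\biggr).
\]
We define $\Tv$ by this formula on the whole sample space, so that $\Tv\sim\N(\mathbf 0,\sigma_k^2I)$ with
\[
\sigma_k^2=\frac{(k-1)\bigl((1-b)^2+\alpha b^2\bigr)+1}{k}.
\]
Also let $R\ge0$ be given by $R^2=(1+\alpha)^{-1}\sum_{j=1}^{k-1}\|\Vv_j\|^2$. Then $R^2$ is chi-square with $d=(k-1)(M-1)$ degrees of freedom. Now set
\begin{equation}
F_k=\sigma_k\sqrt{1+\gamma}+b\sqrt{1+\alpha},\qquad
r=\frac{\sqrt{nP}}{F_k},\qquad
A=r\sigma_k\sqrt{1+\gamma}. \label{choice}
\end{equation}
With $\ev_v=(\uv_v-\uv_w)/\|\uv_v-\uv_w\|$, consider the events
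\begin{align*}
\Ec_1&=\{R>r\},\\
\Ec_2&=\bigl\{\langle\Tv,\ev_v\rangle\ge A/\sqrt{1+\gamma}\ \text{ for some } v\ne w\bigr\}.
\end{align*}
Outside $\Ec_1$, the triangle inequality in $\mathbb R^{k(M-1)}$ gives
\begin{equation}
\biggl(\sum_{j=1}^k\|\Xv_j'\|^2\biggr)^{1/2}\le A+b\sqrt{1+\alpha}\,R\le rF_k=\sqrt{nP}, \label{triangle}
\end{equation}
so all intended inputs are sent and $\Sv=A\uv_w+\Tv$. If $\Ec_2$ does not occur either, then by \eqref{dist} the point $\Sv$ is strictly closer to $A\uv_w$ than to any other $A\uv_v$. Hence an error requires $\Ec_1$ or $\Ec_2$.

Fix $\theta\in(0,1/2)$. Markov's inequality applied to $e^{\theta R^2}$ gives $\Ps(\Ec_1)\le(1-2\theta)^{-d/2}e^{-\theta r^2}$. Each $\langle\Tv,\ev_v\rangle$ is $\N(0,\sigma_k^2)$ and $A/\sqrt{1+\gamma}=r\sigma_k$, so $\Ps(\Ec_2)\le(M-1)e^{-r^2/2}$. These bounds do not depend on $w$, and therefore
\begin{equation}
P_e^{(n)}\le\bigl((1-2\theta)^{-d/2}+M-1\bigr)e^{-\theta r^2}. \label{pe}
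\end{equation}
The prefactor does not depend on $n$, and $r^2=nP/F_k^2$. Thus $E_M(\alpha)\ge\theta P/F_k^2$. Letting $\theta\to1/2$ and $k\to\infty$, so that $F_k\to F(\alpha,b)>0$, proves Theorem~\ref{thm:3}.

\subsection{Choice of the Cancellation Factor}

\noindent{\bf Full cancellation.}
Take $b=1$. Since $\sqrt{1+\gamma}<2\le2L\le M$,
\[
F(\alpha,1)=\sqrt{(1+\gamma)\alpha}+\sqrt{1+\alpha}\le2L\sqrt\alpha+\sqrt{1+\alpha}\le M\sqrt\alpha+\sqrt{1+\alpha}.
\]
The squares of the last two expressions are the two denominators in Theorem~\ref{thm:2}, which is therefore proved.

\smallskip\noindent{\bf Partial cancellation.}
For $s\in[0,1]$, let $t=1+\gamma s^2$ and take $b=(1-s)/t$, so that $1-b=s(1+\gamma s)/t$. The identity
\[
(1+\gamma s)^2+\gamma(1-s)^2=(1+\gamma)t
\]
gives $(1-b)^2+\gamma s^2b^2=(1+\gamma)s^2/t$. Using the identity once more, we obtain
\begin{equation}
F(\gamma s^2,b)^2=\frac{\bigl((1+\gamma)s+1-s\bigr)^2}{t}=\frac{(1+\gamma s)^2}{t}=1+\gamma-\frac{\gamma(1-s)^2}{t}. \label{value}
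\end{equation}
Setting $s=\sqrt{\alpha/\gamma}$ and comparing with \eqref{nofb} and \eqref{perfect} gives Corollary~\ref{cor:1}.

For Theorem~\ref{thm:1}, write $q=s^2-2s+4=3+(1-s)^2$. The bound to be proved is
\[
E_M(\alpha^*(s))\ge\frac P2\,\frac1{1+3\gamma/q}.
\]
If $M=2$, then $\gamma=0$, and the bound follows from $F(\alpha,0)=1$. If $M\ge3$, then $\gamma\ge1/3$, so $\alpha^*(s)=3s^2/(4q)\le s^2/4\le\gamma s^2$. Since $F$ is nondecreasing in $\alpha$ and $t\le2<q$, equation \eqref{value} yields
\[
F(\alpha^*(s),b)^2\le1+\gamma-\frac{\gamma(1-s)^2}{q}=1+\frac{3\gamma}{q}.
\]
Theorem~\ref{thm:1} now follows from Theorem~\ref{thm:3}.

\begin{remark}\label{rem}
The threshold in Corollary~\ref{cor:1} has a direct explanation. The derivative of $F(\alpha,b)$ at $b=0$ is $\sqrt{1+\alpha}-\sqrt{1+\gamma}$. The first term is the amplitude spent on cancellation and the second is the amplitude it saves. A little cancellation thus lowers $F$ whenever $\alpha<\gamma$.
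\end{remark}

\section{Projected Repetition Coding Scheme}

The cost in Remark~\ref{rem} is of first order in $b$ because the correction in \eqref{enc} may point along the codeword. If the encoder cancels only the noise orthogonal to its codeword, the cost is of second order while the saving remains of first order.

\smallskip\noindent{\bf Encoding and decoding.}
Let $\Pi$ be the orthogonal projection onto $\uv_w^\perp$. Replace \eqref{enc} by
\[
\Xv_j'=\frac A{\sqrt k}\,\uv_w-b\,\Pi\Vv_{j-1},
\]
and replace \eqref{choice} by
\[
G_k=1+\gamma\sigma_k^2+b^2(1+\alpha),\qquad r^2=\frac{nP}{G_k},\qquad A^2=r^2(1+\gamma\sigma_k^2).
\]
The stopping rule and the decoder are unchanged.

\smallskip\noindent{\bf Analysis of the probability of error.}
Keep $\Tv$, $\sigma_k$, $R$, and $\ev_v$ as in Section~II. When $R\le r$, the Pythagorean theorem takes the place of \eqref{triangle}:
\[
\sum_{j=1}^k\|\Xv_j'\|^2\le A^2+b^2(1+\alpha)R^2\le r^2G_k=nP.
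\]
In that case $\Sv=A\uv_w+\Tv'$, where
\[
\Tv':=\Pi\Tv+(I-\Pi)\frac1{\sqrt k}\sum_{j=1}^k\Zv_j .
\]
The two summands are independent, because they depend on orthogonal components of the white noise vectors. Their covariance matrices are $\sigma_k^2\Pi$ and $I-\Pi$. By \eqref{dist}, $\langle\ev_v,\uv_w\rangle=-\frac12\|\uv_v-\uv_w\|=-1/\sqrt{1+\gamma}$. Hence $\langle\Tv',\ev_v\rangle$ is a centered Gaussian variable with variance
\[
\frac{\gamma\sigma_k^2}{1+\gamma}+\frac1{1+\gamma}=\frac{A^2}{r^2(1+\gamma)}.
\]
The decision boundary $A/\sqrt{1+\gamma}$ is again $r$ standard deviations away, so \eqref{pe} holds with the new value of $r$. Taking the same limits as before gives $E_M(\alpha)\ge P/(2G)$, where
\[
G=\lim_{k\to\infty}G_k=1+\gamma-2\gamma b+(1+\gamma)(1+\alpha)b^2 .
\]
For $b=\gamma/((1+\gamma)(1+\alpha))$, this equals
\[
G=(1+\gamma)\biggl(1-\frac{\gamma^2}{(1+\gamma)^2(1+\alpha)}\biggr).
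\]
Finally, $\gamma/(1+\gamma)=(M-2)/(2(M-1))\ge1/4$ for $M\ge3$, and $(1-x)^{-1}\ge1+x$ for $0\le x<1$. Together with \eqref{nofb}, this proves Theorem~\ref{thm:4}.

\section{Discussion}

In a two-stage scheme the terminals must coordinate on a short list of messages, and much of the analysis is spent on the event that feedback noise breaks this coordination. The repetition scheme makes no intermediate decision. Feedback noise enters only through the variance $\sigma_k^2$ and the energy of the corrections, and the number of messages enters the exponent only through the simplex distance.

In particular, $b=1$ gives $E_M(\alpha)\ge(P/2)(\sqrt{1+\alpha}+\sqrt{2\alpha})^{-2}$ for every $M$. The convergence to $P/2$ as $\alpha\to0$ is therefore uniform in $M$, which Theorem~\ref{thm:2} does not show. A limit of this kind was announced without proof in~\cite[Remark~2]{BY14}, for a scheme with many switching times. The papers~\cite{BY12} and~\cite{BY14} also allow $M$ to grow subexponentially with $n$, a regime not treated here.

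We have proved no new converse. Theorem~\ref{thm:3} gives the better bound for small $\alpha$ and Theorem~\ref{thm:4} for large $\alpha$, so neither is tight throughout. The exact value of $E_M(\alpha)$ for $M\ge3$ and $0<\alpha<\infty$ is left open.

\end{document}
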